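\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the rational Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Baker--Etnyre inequality for rationally null-homologous transverse and Legendrian knots in tight contact manifolds. If the inequality fails, an Euler characteristic count and Stokes' theorem produce a curve on the Seifert surface that lifts to the boundary of an overtwisted disk. The classical Bennequin--Eliashberg inequality is obtained as a special case and is not assumed.
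\end{abstract}

\maketitle

Bennequin \cite{Be} bounded the self-linking number of a transverse knot in the standard contact $3$--sphere by the topology of a Seifert surface, and Eliashberg \cite{El} extended the bound to all tight contact manifolds. The subject of this note is the following generalization, due to Baker and Etnyre \cite[Theorem~2.1]{BE}.

\begin{mainthm}
Let $K$ be a knot of homological order $r>0$ in a tight contact $3$--manifold $(M,\xi)$, and let $\Sigma$ be a rational Seifert surface for $K$. If $K$ is transverse, then
\[
sl_\Q(K,[\Sigma])\leq -\frac1r\chi(\Sigma).
\]
If $K$ is Legendrian, then
\[
\tb_\Q(K)+|\rot_\Q(K)|\leq -\frac1r\chi(\Sigma).
\]
\end{mainthm}

There are two standard routes to inequalities of this kind. Eliashberg's, followed in \cite{BE,Ca,Et}, makes the characteristic foliation generic and then creates and cancels singularities along the boundary of the basin of a sink. That boundary is a polygon which need not be embedded. The other route uses convex surfaces \cite{Gi1,Gi2,Ho,Ma}. It requires the genericity of convexity, Giroux flexibility, Legendrian realization and Giroux's criterion. In both, the dynamics of the foliation is usually controlled by Peixoto's density theorem \cite{Pe}. One can also trim $\Sigma$ to an embedded surface and quote Eliashberg's inequality for links, but that only moves the work elsewhere.

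The proof below uses none of these results. Its inputs are the theorems of Darboux, Sard, Stokes and Poincar\'e--Hopf, and the local theory of ordinary differential equations. Once the singularities are nondegenerate, none is created or cancelled, and only finitely many leaves have to be controlled. Section~\ref{sec:basics} reduces the theorem to a count of singularities. In Section~\ref{sec:steer} we steer the relevant leaves, one at a time, into repellers. In Section~\ref{sec:liouville} we thicken them to a subsurface $R$ on which $d\alpha$ is an area form. If the inequality fails, then some component of the complement of $R$ is a disk, and in Section~\ref{sec:bound} we enlarge and lift this disk to an overtwisted one. Section~\ref{sec:links} treats links. The results of \cite{BE} on fibered knots and rational unknots are not revisited.

Several ingredients are borrowed. The computations of Section~\ref{sec:basics} are the standard ones, as in \cite{BE}. The subsurface $R$ is modeled on Giroux's positive region \cite{Gi1}. Its version for transverse boundary, with its Euler characteristic, appears in \cite[Lemmas~2.1 and~2.3]{EV}, which is the closest earlier work. Lemma~\ref{lem:disk} is a form of Giroux's criterion, here proved directly. Peixoto's theorem is also avoided in \cite{BCHH}, by means of plugs that introduce new singularities. We use instead the classical front projection and a $C^0$ closing argument. Averaging along a flow is a standard device in hyperbolic dynamics (see \cite{Hz} for its use in building Liouville forms). Adjusting an area so that a curve has a Legendrian lift is also familiar \cite{Al,CFP}. The contribution of this note is to combine these into a proof that needs neither elimination nor convex surface theory.

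\section{Rational invariants of transverse and Legendrian knots}\label{sec:basics}

As in \cite{BE}, the contact structure is orientable. We write $\xi=\ker\alpha$, orient $M$ by $\alpha\wedge d\alpha$, and orient $\xi$ by $d\alpha$. An \emph{overtwisted disk} is an embedded disk with Legendrian boundary whose contact framing equals the framing given by the disk. (Twisting a collar makes such a disk tangent to $\xi$ along its boundary.) The structure $\xi$ is \emph{tight} if there is no overtwisted disk.

A \emph{rational Seifert surface} for an oriented knot $K$ of order $r$ is a compact connected oriented surface $\Sigma$ with an immersion $i\colon\Sigma\to M$ of the following kind. The interior is embedded in $M\setminus K$, the boundary covers $K$ positively $r$ times, and in a tubular neighborhood $N$ of $K$ the image is the radial cone on a linear, possibly disconnected, curve in $\partial N$.

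A nonzero normal field $w$ to $K$, defined over $\partial\Sigma$, pushes $\partial\Sigma$ to a cycle in $N\setminus K$. Let $\ell(w)$ be the intersection number of $\Sigma$ with this cycle. Since a meridian meets $\Sigma$ algebraically $r$ times,
\begin{equation}\label{eq:wind}
\ell(w')-\ell(w)=r\,\wind(w',w),
\end{equation}
where $\wind(w',w)$ is the total number of turns of $w'$ relative to $w$ along $\partial\Sigma$. Fix a nowhere zero section $v$ of $i^*\xi$ over all of $\Sigma$.

\subsection{Transverse knots}
If $K$ is positively transverse, then $\xi|_K$ is its oriented normal bundle. The definition in the corrected version of \cite{BE} is
\[
sl_\Q(K,[\Sigma])=\frac{1}{r^2}\,\ell(v).
\]
Isotopies of the interior of $\Sigma$ do not affect this number.

Choose a positive area form $\omega$ on $\Sigma$, and define a vector field $X$ by $\iota_X\omega=i^*\alpha$. It directs the characteristic foliation, and it points outward along $\partial\Sigma$ because $\alpha$ is positive there. It vanishes where $\Sigma$ is tangent to $\xi$. At such a point $\dv X\neq0$, since $(\dv X)\,\omega=i^*d\alpha$. The point is \emph{positive} if $\dv X>0$, that is, if the orientations of $\Sigma$ and $\xi$ agree, and \emph{negative} otherwise.

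After a small perturbation of the interior of $\Sigma$, all zeros of $X$ are nondegenerate. Indeed, near a zero $\Sigma$ is a graph in a Darboux chart, and by Sard's theorem it suffices to add a small generic linear function, suitably cut off. We then have $e_+$ sources, all positive, $e_-$ sinks, all negative, and $h_\pm$ saddles of each sign.

\begin{lemma}\label{lem:count}
We have $r\,sl_\Q(K,[\Sigma])=\chi(\Sigma)-2(e_+-h_+)$.
\end{lemma}

\begin{proof}
Pushing $\partial\Sigma$ along $-X$ moves it into $\Sigma$, from which it can be displaced in the normal direction. So $\ell(X)=\ell(-X)=0$. Now $X$ is a section of both $T\Sigma$ and $i^*\xi$. Its two indices agree at positive zeros and are opposite at negative ones. Hence
\[
\chi(\Sigma)=(e_+-h_+)+(e_--h_-),\qquad \wind(X,v)=(e_+-h_+)-(e_--h_-).
\]
By \eqref{eq:wind}, $r\,sl_\Q(K,[\Sigma])=-\wind(X,v)$, and the formula follows.
\end{proof}

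\subsection{Legendrian knots}
Let $K$ be Legendrian with oriented tangent $\tau$. Let $\nu$ be a section of $\xi$ near $K$ with $d\alpha(\nu,\tau)>0$. The invariants of \cite{BE} are
\[
\tb_\Q(K)=\frac1{r^2}\,\ell(\nu),\qquad \rot_\Q(K)=\frac1r\wind(\tau,v),
\]
where the winding is measured in $\xi$. Reversing the orientations of $K$ and $\Sigma$ preserves $\tb_\Q$ and negates $\rot_\Q$.

\begin{lemma}\label{lem:push}
There is an isotopy carrying $K$ to a positively transverse knot $K^+$ with $sl_\Q(K^+)=\tb_\Q(K)-\rot_\Q(K)$, computed with the image of $\Sigma$.
\end{lemma}

\begin{proof}
Since $(\mathcal L_\nu\alpha)(\tau)=d\alpha(\nu,\tau)>0$, flowing along $\nu$ for a short time makes $K$ positively transverse. Carry $\Sigma$ along, and extend $v$ continuously as a nonzero section of the pulled-back contact bundle. The field $\nu$ stays transverse to the knot. So the integers $\ell(\nu)=r^2\tb_\Q(K)$ and $\wind(\nu,v)=r\rot_\Q(K)$ do not change. Now apply \eqref{eq:wind} to $K^+$.
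\end{proof}

\section{Steering leaves}\label{sec:steer}

From now on $K$ is transverse. In this section all leaves are followed \emph{backward}, in the direction of $-X$, so they never leave $\Sigma$. The first lemma says that the holonomy across a thin flow box is at our disposal.

\begin{lemma}\label{lem:box}
Every nonsingular interior point $p$ of $\Sigma$ lies in the interior of an arbitrarily small flow box $B=[0,1]\times[-1,1]$, with horizontal leaves running from left to right, that has the following property. Let $k$ be any diffeomorphism of $[-1,1]$ equal to the identity near $\pm1$. Then an isotopy of $\Sigma$ in $M\setminus K$, moving only a compact part of the interior of $B$ and creating no singularities, makes the leaf entering at $(0,y)$ exit at $(1,k(y))$ for every $y$.
\end{lemma}

\begin{proof}
Take coordinates $(x,y)$ on $\Sigma$ centered at $p$ with $-X=\partial_x$. Near $p$ choose a vector field in $\xi$ transverse to $\Sigma$, and extend $x$ and $y$ to be constant along its flow lines. Then $\xi=\ker(dy-z\,dx)$ for a function $z$ vanishing on $\Sigma$. The contact condition says exactly that $(x,y,z)$ are coordinates near $p$. Shrink the chart so that it misses $K$ and meets $\Sigma$ only in $\{z=0\}$. The rescaled coordinates $(\frac12+x/\eta,\ y/\delta,\ \eta z/\delta)$ give the same equation for $\xi$. Taking $\delta\ll\eta\ll1$, we may therefore assume that the chart contains $B\times[-5,5]$, with $B$ as small as we like in $\Sigma$.

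Choose $\sigma\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, with $0\le\sigma'\le2$. The curves
\[
x\mapsto\bigl(x,\ (1-\sigma(x))\,y+\sigma(x)\,k(y)\bigr),\qquad y\in[-1,1],
\]
foliate $B$. Their slope is a function $g$ on $B$ with $|g|\le4$ and compact support in the interior. Replace $B$ by the graph $z=g(x,y)$. Its characteristic foliation is $dy=g\,dx$, whose leaves are these curves.
\end{proof}

By a \emph{box} we mean one given by Lemma~\ref{lem:box}. A \emph{repeller} is a source, or a closed leaf whose backward return map has derivative less than $1$. The points whose leaves converge to a given repeller form an open set, its \emph{basin}. Fix a point of $\partial\Sigma$. A \emph{ray} is either the leaf through this point or a stable separatrix of a positive saddle. There are $2h_++1$ rays.

\begin{lemma}\label{lem:rays}
After an isotopy of $\Sigma$ that is fixed near the boundary and near the singularities, and creates no new singularities, every ray converges to a repeller.
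\end{lemma}

\begin{proof}
Let $A$ be the union of the closures of the rays that already converge to repellers, and let $\gamma$ be another ray. The set $A$ is compact and disjoint from $\gamma$, and each of its nonsingular points lies in a basin. By induction, it suffices to make $\gamma$ converge to a repeller using boxes disjoint from $A$. Take such a box $B$ around a point of $\gamma$, and let $\gamma$ first enter its interior at $(0,c)$.

\emph{Case 1: some leaf exits the interior of $B$ and later returns to it.} The set of $a\in(-1,1)$ for which the leaf from $(1,a)$ returns to the interior is open and nonempty. Choose such an $a$ off the leaves containing the horizontal sides of $B$; this excludes only countably many values. On a small closed interval $I'$ around $a$ there is then a smooth first return map $P\colon I'\to(-1,1)$ from the right side of $B$ to the left side. It is unaffected by changes inside $B$.

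Choose a closed interval $I\subset(-1,1)$ containing $c$ and $P(I')$. Apply Lemma~\ref{lem:box} with a $k$ that maps $I$ affinely into $I'$, with slope so small that $|(P\circ k)'|\le\frac12$ on $I$. The new return map $P\circ k$ is a contraction of $I$ into itself. Its fixed point gives a repeller, and $\gamma$ converges to it.

\emph{Case 2: no leaf returns to the interior of $B$.} Only finitely many leaves converge to saddles, and they meet the right side of $B$ in a countable set. Choose $(1,a)$ outside this set, with $|a|<1$, and apply Lemma~\ref{lem:box} with $k(c)=a$. After crossing $B$, the new $\gamma$ follows the old leaf from $(1,a)$ forever, so it does not converge to a saddle. Being followed backward, it cannot converge to a sink.

If $\gamma$ now converges to a repeller, we are done. Otherwise it converges to no singularity, so its limit set, being connected, contains a nonsingular point $p$. This point is interior because $X$ is transverse to $\partial\Sigma$. It is not in $A$, because $\gamma$ enters no basin. Take a box around $p$ disjoint from $A$. The ray $\gamma$ crosses its interior repeatedly, so Case~1 applies to this box.
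\end{proof}

\section{A Liouville subsurface}\label{sec:liouville}

Call a compact subsurface $R$ of the interior of $\Sigma$ \emph{Liouville} if, for some contact form defining the cooriented structure $\xi$, the restriction $\lambda$ of the form to $\Sigma$ satisfies $d\lambda>0$ on $R$ and $\lambda>0$ on the oriented boundary $\partial R$.

\begin{lemma}\label{lem:R}
If every ray converges to a repeller, then $\Sigma$ contains a nonempty Liouville subsurface $R$ with $\chi(R)=e_+-h_+$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the sources, the closed leaves to which rays converge, and the positive saddles with their stable separatrices. This set is compact. It is nonempty because the ray from the boundary converges to a repeller. It is preserved by the flow $\varphi_t$ of $-X$, which is defined on $\Sigma$ for all $t\geq0$.

We first find the contact form. Write $\varphi_t^*\omega=J_t\,\omega$, so that
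\[
J_t=\exp\Bigl(-\int_0^t(\dv X)\circ\varphi_s\,ds\Bigr),\qquad J_{s+t}=J_s\cdot(J_t\circ\varphi_s).
\]
Each orbit in $S$ converges to a positive singularity, where $\dv X>0$, or to a closed repeller. Over one period of a closed repeller $\dv X$ has positive integral, namely minus the logarithm of the derivative of the backward return map. So $J_t\to0$ pointwise on $S$. By compactness there are finitely many times $t_j>0$ such that at each point of $S$ some $J_{t_j}$ is less than $\frac12$. Iterating the product formula shows that $J_t\to0$ uniformly on $S$.

Fix $T$ with $J_T<1$ on $S$, and put
\[
\Omega=\int_0^T\varphi_t^*\omega\,dt,\qquad \lambda=\iota_X\Omega .
\]
Then $\lambda$ is a positive multiple of $i^*\alpha$. Near $S$ it is therefore the restriction of a rescaled contact form. Moreover
\[
d\lambda=\mathcal L_X\Omega=\omega-\varphi_T^*\omega=(1-J_T)\,\omega,
\]
which is positive near $S$.

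Since $\lambda$ is positive on any boundary along which $X$ points outward, it remains to find a thin neighborhood $R$ of $S$ with such a boundary. Begin with small disjoint disks around the sources and annuli around the closed leaves in $S$, with $X$ pointing outward. The rest of $S$ consists of $h_+$ disjoint arcs, each passing through one saddle.

Near one of these arcs take coordinates $(x,y)$ in which the arc is $\{y=0\}$. Then $Xy=by$ for a function $b$ that is positive at the saddle. Replacing $y$ by $e^{u(x)}y$ adds $Xu$ to $b$. Since $X$ is tangent to the arc and vanishes only at the saddle, we can choose $u$ so that $b>0$ on the whole arc. Then $X$ points outward along the sides of a thin band $\{|y|\le\delta\}$.

Attach these bands and round the corners to obtain $R$. It consists of $e_+$ disks, some annuli and $h_+$ bands, so $\chi(R)=e_+-h_+$.
\end{proof}

\section{The Bennequin bound}\label{sec:bound}

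\begin{lemma}\label{lem:disk}
Let $R\subset\Sigma$ be a Liouville subsurface. If a component of $\partial R$ bounds a disk $\Delta\subset\Sigma$ with interior disjoint from $R$, then $M\setminus K$ contains an overtwisted disk.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\lambda$ be the forms that make $R$ Liouville. Let $R_0$ be the component of $R$ containing $\partial\Delta$, and put $Q=R_0\cup\Delta$. Since $\Sigma$ is connected and has boundary, $Q$ is not closed. Orient $\partial\Delta$ as the boundary of $\Delta$. The Liouville condition and Stokes' theorem give
\[
\int_{\partial\Delta}\lambda<0,\qquad \int_{\partial\Delta}\lambda+\int_{R_0}d\lambda=\int_{\partial Q}\lambda>0 .
\]
Choose disjoint arcs, missing $\Delta$, that cut $Q$ into a disk. Deleting from $R_0$ a thin neighborhood of these arcs and of $\partial Q$ leaves an annulus $S^1\times[0,1]$ with $S^1\times\{0\}=\partial\Delta$. Its $d\lambda$--area is as close as we like to that of $R_0$. So the integral of $\lambda$ over $S^1\times\{s\}$ is negative for $s=0$ and positive for $s=1$. Hence one of these circles, $C$, has $\int_C\lambda=0$. Thus $C$ bounds a disk in $Q$, and $\lambda|_C=-dH$ for a function $H$ on $C$.

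Since $d\lambda>0$ on $R_0$, the Reeb field of $\alpha$ is transverse to $R_0$. Choose a vector field transverse to $Q$ that equals the Reeb field near $R_0$. Its flow gives a neighborhood $Q\times(-\epsilon,\epsilon)\subset M\setminus K$ in which
\[
\alpha=dz+\lambda\quad\text{on }R_0\times(-\epsilon,\epsilon).
\]

We may assume that $|H|<\epsilon$. Indeed, the field $Z$ on $R_0$ defined by $\iota_Z d\lambda=\lambda$ points outward along $\partial R_0$. So its backward flow $\psi_t\colon R_0\to R_0$ exists for all $t\ge0$, and $\psi_t^*\lambda=e^{-t}\lambda$. Replacing $C$ by the isotopic curve $\psi_t(C)$ multiplies $H$ by $e^{-t}$, and the new curve still bounds a disk in $Q$.

Extend $H$ over the disk bounded by $C$, keeping $|H|<\epsilon$. The graph of $H$ is an embedded disk. Its boundary is Legendrian because $dH+\lambda=0$ along $C$. Along this boundary $\partial_z$ is transverse both to $\xi$ and to the disk, so the two framings agree.
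\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be a knot of homological order $r>0$ in a tight contact $3$--manifold $(M,\xi)$, and let $\Sigma$ be a rational Seifert surface for $K$. If $K$ is transverse, then $sl_\Q(K,[\Sigma])\leq-\frac1r\chi(\Sigma)$. If $K$ is Legendrian, then $\tb_\Q(K)+|\rot_\Q(K)|\leq-\frac1r\chi(\Sigma)$.
\end{thm}

\begin{proof}
Suppose $K$ is transverse. Isotope $\Sigma$ as in Lemma~\ref{lem:rays}, take $R$ from Lemma~\ref{lem:R}, and let $E$ be the closure of $\Sigma\setminus R$. Lemma~\ref{lem:count} gives
\[
r\,sl_\Q(K,[\Sigma])+\chi(\Sigma)=2\bigl(\chi(\Sigma)-\chi(R)\bigr)=2\chi(E).
\]
If this is positive, then some component of $E$ is a disk, since $E$ is orientable and has no closed components. The boundary of this disk cannot lie in $\partial\Sigma$, for then the disk would be all of $\Sigma$ and $R$ would be empty. So it lies in $\partial R$, and Lemma~\ref{lem:disk} contradicts tightness.

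If $K$ is Legendrian, apply Lemma~\ref{lem:push} and the transverse inequality to $(K,\Sigma)$ and to $(-K,-\Sigma)$. This gives $\tb_\Q(K)\mp\rot_\Q(K)\le-\frac1r\chi(\Sigma)$.
\end{proof}

\section{Links}\label{sec:links}

We never used that $K$ is connected. Suppose that a link bounds a connected surface wrapping $r$ times around each component, that is, a uniform rational Seifert surface in the sense of \cite[Section~6]{BE}. Every meridian then meets the surface algebraically $r$ times. So \eqref{eq:wind} holds, and the rest of the proof applies unchanged. Finally, the disk in Lemma~\ref{lem:disk} misses the link, so the transverse inequality needs only that $\xi$ be tight on the complement.

\end{document}
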